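\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\X}{\mathcal X}

\title[Large Riemann--Roch spaces in small products]
{Large Riemann--Roch spaces in small products:\\
the Tan\i sal\i--Wessel conjecture and the sharp threshold in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a $k$-dimensional space of functions that contains $1$ and generates a function field of genus $g$. Tan\i sal\i\ and Wessel conjectured that if $\dim S^2\le 3k-4$, then $S^2$ contains a Riemann--Roch space of dimension at least $2k-1+g$. They proved this when $S$ has codimension at most $k/2+1$ in a Riemann--Roch space. We prove the conjecture in full, over every perfect field, and extend it to products of two different spaces. We also show that for spaces of degree at most $2k-3$ the hypothesis can be weakened to $\dim S^2\le 3k-4+g$, and that this threshold is best possible on every curve.
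\end{abstract}

\maketitle

\section{Introduction}

For finite-dimensional $K$-subspaces $U,V$ of a field $F\supseteq K$, let $UV$ be the span of the products $uv$. Suppose $F/K$ is a function field in one variable. We write $L(A)$ for the Riemann--Roch space of a divisor $A$, and $\ell(A)$ for its dimension. For $U\ne0$ we let $D_U$ be the least divisor with $U\subseteq L(D_U)$, and we put $\deg U=\deg D_U$.

\subsection*{Previous results}
Let $\mathsf A$ be a set of $k$ integers with $|\mathsf A+\mathsf A|\le 3k-4$. Freiman's $3k-4$ theorem says that $\mathsf A$ lies in a short arithmetic progression. Freiman later showed that $\mathsf A+\mathsf A$ contains a progression of length $2k-1$ \cite{F}. Versions of these two theorems for two sets of integers were proved by Lev and Smeliansky \cite{LS} and by Bardaji and Grynkiewicz \cite{BG}, respectively.

The function field version of the first theorem was conjectured by Bachoc, Couvreur and Z\'emor \cite{BCZ} and proved by Couvreur and Z\'emor \cite{CZ}. It reads as follows. Let $K$ be perfect and algebraically closed in $F=K(S)$, where $1\in S$, $\dim S=k$ and $\dim S^2=2k-1+\gamma\le 3k-4$. Then $F$ is a function field in one variable of genus $g\le\gamma$, and $\ell(D_S)\le k+\gamma-g$.

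Tan\i sal\i\ and Wessel proposed the following version of the second theorem.

\begin{conjecture}[{\cite[Conjecture A]{TW}}]
Let $K$ be algebraically closed, and let $F=K(s^{-1}S)$, where $0\neq s\in S$ and $\dim S=k$. If $\dim S^2\le 3k-4$, then $S^2$ contains a Riemann--Roch space of dimension at least $2k-1+g$.
\end{conjecture}

Their main theorem \cite[Theorem B]{TW} proves the conjecture when $b=\ell(D_S)-k$ satisfies $2b\le k+2$. The full range is $0\le b\le k-3-g$. To our knowledge this is the best previous result.

\subsection*{New results}
Throughout, $m=\dim U+\dim V$.

\begin{thmx}\label{A}
Let $K$ be a perfect field, algebraically closed in $F$. Let $U,V\subseteq F$ be finite-dimensional subspaces that contain $1$ and together generate $F$. Suppose that
\[
\dim UV\le m+\min(\dim U,\dim V)-4 .
\]
Then $F/K$ is a function field in one variable, of genus $g$ say, and $UV$ contains a Riemann--Roch space of dimension at least $m-1+g$. Moreover, with $\gamma=\dim UV-m+1$,
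\[
\ell(D_U)\le \dim U+\gamma-g,\qquad \ell(D_V)\le \dim V+\gamma-g .
\]
\end{thmx}

The case $U=V=s^{-1}S$ proves the conjecture. The last assertion extends the theorem of Couvreur and Z\'emor to two spaces. We deduce Theorem~\ref{A} from the following result, whose threshold is higher and grows with the genus.

\begin{thmx}\label{B}
Let $F/K$ be a function field of genus $g$ with perfect full constant field $K$. Let $U,V\subseteq F$ be non-zero finite-dimensional subspaces with
\[
\max(\deg U,\deg V)\le m-3\qquad\text{and}\qquad \dim UV<\tfrac32m-3+g .
\]
Then there is a divisor $G$ with $L(G)\subseteq UV$ and $\ell(G)\ge m-1+g$, and with the following further properties.
\begin{enumerate}
\item[(a)] $L(G)$ contains every Riemann--Roch space of dimension at least $m-1$ that lies in $UV$.
\item[(b)] The divisor $E=D_U+D_V-G$ is effective. Let $h_U$ be the codimension of $U\cap L(D_U-E)$ in $L(D_U-E)$, and define $h_V$ likewise. Then $\ell(G)\ge m-1+g+h_U+h_V$.
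\end{enumerate}
\end{thmx}

For $U=V=S$ the hypotheses are $\deg S\le 2k-3$ and $\dim S^2\le 3k-4+g$. Part (b) is the analogue of the refined form of Freiman's theorem, in which the progression has length at least $2k-1+2d$ for a certain number $d$ of holes (see \cite[\S1]{TW}). Neither numerical hypothesis of Theorem~\ref{B} can be weakened.

\begin{thmx}\label{C}
Let $F$ be any function field of genus $g$ over an algebraically closed field.
\begin{enumerate}
\item[(a)] For all even $k_1,k_2\ge 2g+4$ there are subspaces $U,V$ of dimensions $k_1,k_2$, with $U=V$ if $k_1=k_2$, such that
\[
\max(\deg U,\deg V)\le m-3,\qquad \dim UV=\tfrac32m-3+g,
\]
and every Riemann--Roch space in $UV$ has dimension at most $\frac12m-1+g$.
\item[(b)] If $g\ge2$, there are subspaces $U=V$ with $\deg U=m-2$ and $\dim UV<\frac32m-3+g$ for which $UV$ contains no Riemann--Roch space of dimension at least $m-1+g$.
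\end{enumerate}
\end{thmx}

\subsection*{Method}
We fix $W=UV$ and study all pairs of subspaces $X\subseteq L(A)$, $Y\subseteq L(H-A)$ with $XY\subseteq W$, as the divisor $A$ varies. The largest value of $\dim X+\dim Y$ is a supermodular function of $A$. The Weierstrass gap theorem forces it to be constant in a range of degrees. We then follow the smallest optimal $X$ as $\deg A$ increases. If its dimension ever grows by only one, the zeros of its elements can be moved freely, and $X$ is a Riemann--Roch space. If it always grows by at least two, then $W$ is large.

Several ingredients come from earlier work. The sum--intersection operation on pairs is a form of Dyson's transform, used for subspaces in \cite{HLX}. The smallest optimal space is modelled on the atoms of Hamidoune's isoperimetric method (see \cite{BSZ}) and on shrunk subspaces in the theory of non-commutative rank (see \cite{IQS}). The passage to $K(x)$-spans in Section~\ref{s:pre} is taken from \cite{CZ}, which follows \cite{LS}. The orthogonality argument for Theorem~\ref{B}(b) is a two-space version of one in \cite[\S3.2]{TW}.

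A reader interested only in the conjecture can stop after Section~\ref{s:B}, since the theorem of \cite{CZ} gives $\deg S\le k-1+\gamma\le 2k-4$.

\section{Preliminaries}\label{s:pre}

Unless stated otherwise, $K$ is algebraically closed and $F$ is the function field of a smooth projective curve $C$ of genus $g$. We write $A\vee B$ and $A\wedge B$ for the coefficientwise maximum and minimum of two divisors. A property holds for \emph{general} $A$ of degree $j$ if it holds whenever the class $[A]$ lies in some dense open subset of $\Pic^j(C)$. This variety is irreducible and projective of dimension $g$. We use the following standard facts \cite{St,ACGH}.

\begin{itemize}
\item We have $\ell(A)\le\max(0,\deg A+1)$, and $\ell(A)=\max(0,\deg A+1-g)$ for general $A$.
\item If $\deg A\ge 2g-1$ or $\ell(A)>g$, then $A$ is non-special, that is, $\ell(A)=\deg A+1-g$. If $\deg A\ge 2g$, then $D_{L(A)}=A$.
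\item We have $L(A)\cap L(B)=L(A\wedge B)$. If $A\wedge B$ is non-special, then $L(A)+L(B)=L(A\vee B)$, by counting dimensions.
\end{itemize}

In the next lemma, $K$ may be any infinite field that is the full constant field of $F$.

\begin{lemma}\label{l:fibre}
Let $x\in F\setminus K$. For $t\in K$ let $Z_t$ be the zero divisor of $x-t$, and for a subspace $T\subseteq F$ let $r(T)=\dim_{K(x)}K(x)T$. If $T\subseteq L(D)$, then for all but finitely many $t$,
\begin{equation}\label{e:r}
r(T)=\dim T-\dim\bigl(T\cap L(D-Z_t)\bigr).
\end{equation}
Consequently, if $A$ is the pole divisor of $x$, $\{1,x\}\subseteq X\subseteq L(A)$ and $Y\subseteq L(B)$, then
\begin{equation}\label{e:rXY}
r(X)\ge\dim X-1,\qquad r(Y)\ge \dim Y-\ell(B-A),\qquad \dim XY\ge r(XY)+\dim Y .
\end{equation}
\end{lemma}

\begin{proof}
The integral closure $R$ of $K[x]$ in $F$ is a free $K[x]$-module of finite rank. Choose $0\ne h\in K[x]$ with $hT\subseteq R$. Expressing a basis of $hT$ in a basis of $R$ gives a matrix over $K[x]$ of rank $r(T)$. Its value at $x=t$ is the matrix of the map $T\to R/(x-t)R$, $y\mapsto hy$, and has the same rank for all but finitely many $t$. If $h(t)\ne0$ and $Z_t$ is disjoint from $D$, the kernel of this map is $T\cap L(D-Z_t)$. This proves \eqref{e:r}. The inequalities \eqref{e:rXY} follow because $Z_t\sim A$ and $(x-t)Y\subseteq XY\cap L(A+B-Z_t)$.
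\end{proof}

\begin{lemma}\label{l:count}
Let $X\neq 0$, $A=D_X$, $\deg A\ge1$ and $Y\subseteq L(B)$. If
\[
\dim X+\dim Y-1-\ell(B-A)>\deg A,
\]
then $\dim XY\ge\deg A+\dim Y$.
\end{lemma}

\begin{proof}
Choose non-zero $f_0,f_1\in X$ such that the effective divisors $A+(f_0)$ and $A+(f_1)$ are disjoint. After dividing $X$ by $f_0$, we can apply \eqref{e:rXY} with $x=f_1/f_0$. It gives $r(X)+r(Y)>\deg A=[F:K(x)]$.

Suppose a non-zero $K(x)$-linear form $\lambda$ on $F$ vanishes on $XY$. Then $K(x)X$ and $K(x)Y$ are orthogonal for the non-degenerate pairing $(a,b)\mapsto\lambda(ab)$, which their dimensions forbid. Hence $r(XY)=\deg A$, and \eqref{e:rXY} finishes the proof.
\end{proof}

\section{A supermodular function on divisors}\label{s:mu}

Fix a finite-dimensional subspace $W\subseteq F$ and a divisor $H$ of degree $n$. An \emph{$H$-pair at $A$} is a pair of subspaces, possibly zero, with
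\[
X\subseteq L(A),\qquad Y\subseteq L(H-A),\qquad XY\subseteq W .
\]
Its \emph{size} is $\dim X+\dim Y$. Let $\mu_H(A)$ be the largest size of an $H$-pair at $A$, and call the pairs of that size \emph{optimal}. Put
\[
\rho(H)=\min_A\mu_H(A),
\]
where $A$ ranges over all divisors. We omit $H$ from the notation when it is clear.

\subsection{Formal properties}
If $(X,Y)$ is a pair at $A$, then $(fX,f^{-1}Y)$ is a pair at $A-(f)$. So $\mu(A)$ depends only on $[A]$. Also $(Y,X)$ is a pair at $H-A$, so $\mu(A)=\mu(H-A)$. Clearly
\[
\max\bigl(\ell(A),\ell(H-A)\bigr)\le\mu(A)\le\ell(A)+\ell(H-A).
\]
In particular
\begin{equation}\label{e:ends}
\mu(A)=\begin{cases}\deg A+1-g&\text{if }\deg A\gg0,\\ n-\deg A+1-g&\text{if }\deg A\ll0.\end{cases}
\end{equation}
Imposing one more zero on $X$ or on $Y$ lowers the size by at most one. Thus for every point $P$,
\begin{equation}\label{e:lip}
|\mu_H(A+P)-\mu_H(A)|\le1,\qquad \rho(H-P)\ge\rho(H)-1 .
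\end{equation}

Let $(X,Y)$ be a pair at $A$ and $(X',Y')$ a pair at $A'$. Then $(X\cap X',Y+Y')$ is a pair at $A\wedge A'$, and $(X+X',Y\cap Y')$ is a pair at $A\vee A'$. The sum of the two sizes is unchanged. Therefore
\begin{equation}\label{e:super}
\mu(A\wedge A')+\mu(A\vee A')\ge\mu(A)+\mu(A').
\end{equation}

If $A\le A'$ and the two given pairs are optimal, then so are the two new pairs. Taking $A=A'$, we see that among the first components of the optimal pairs at $A$ there is one contained in all the others. We denote it by $\X(A)$. Taking $A\le A'$ and $X'=\X(A')$ gives the first of the rules
\begin{equation}\label{e:mono}
\X(A)\subseteq\X(A')\quad\text{if }A\le A',\qquad\qquad \X(A+(f))=f^{-1}\X(A).
\end{equation}
The second is clear. Finally, if $(\X(A),Y)$ is optimal at $A$, then $\X(H-A)\subseteq Y$. Hence
\begin{equation}\label{e:dual}
\dim\X(A)+\dim\X(H-A)\le\mu(A).
\end{equation}

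\begin{lemma}\label{l:closed}
Fix integers $j,p,q$. The set of $[A]\in\Pic^j$ at which there is a pair with $\dim X=p$ and $\dim Y=q$ is closed. So is the set of $(P,[A])\in C\times\Pic^j$ for which there is such a pair with $X\subseteq L(A-P)$. In particular, $\mu$ is upper semicontinuous on $\Pic^j$.
\end{lemma}

\begin{proof}
This is the usual construction of varieties of linear series \cite[IV.3]{ACGH}. Let $\mathcal L$ be a Poincar\'e bundle on $C\times\Pic^j$, and let $N$ be an effective divisor of large degree. The direct images of $\mathcal L(N)$ and $\mathcal L^{-1}(H+N)$ are vector bundles on $\Pic^j$, with fibres $L(A+N)$ and $L(H-A+N)$. Multiplication maps their tensor product to the trivial bundle with fibre $L(H+2N)$.

Let $\mathbf G$ be the fibre product of their Grassmann bundles of $p$-planes $X$ and $q$-planes $Y$. The conditions $X\subseteq L(A)$, $Y\subseteq L(H-A)$ and $XY\subseteq W$ each say that a map of vector bundles vanishes. So they define a closed subset $\mathbf G_0\subseteq\mathbf G$. The vanishing of all sections in $X$ at $P$ is a closed condition on $C\times\mathbf G_0$. As $\mathbf G$ is projective, the images of these closed sets are closed.
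\end{proof}

\subsection{The minimum of $\mu$}
Call $A$ \emph{central} if
\[
\mu(A)\ge\deg A+2,\qquad \mu(A)\ge n-\deg A+2,\qquad 2\mu(A)\ge n+5 .
\]

\begin{lemma}\label{l:gaps}
Let $A$ be central and let $P$ be a point. Then $i\mapsto\mu(A+iP)$ is non-increasing for $i\le0$ and non-decreasing for $i\ge0$.
\end{lemma}

\begin{proof}
Put $\delta_i=\mu(A+iP)-\mu(A+(i-1)P)\in\{-1,0,1\}$. By the Weierstrass gap theorem, for all but $g$ positive integers $s$ (the \emph{gaps}), $sP$ is equivalent to an effective divisor $Z$ that does not contain $P$. Applying \eqref{e:super} to $A+iP$ and $A+(i-1)P+Z$ gives
\begin{equation}\label{e:shift}
\delta_{i+s}\ge\delta_i\qquad\text{for all $i\in\mathbb Z$ and all non-gaps $s\geq 1$.}
\end{equation}
Consider the sets
\begin{align*}
I_1&=\{i\le0:\delta_i=1\}, & I_2&=\{i\ge1:\delta_i\le0\},\\
I_3&=\{i\le0:\delta_i\ge0\}, & I_4&=\{i\ge1:\delta_i=-1\}.
\end{align*}
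We must show that $I_1$ and $I_4$ are empty. By \eqref{e:ends} the four sets are finite, and telescoping gives
\begin{align*}
|I_2|+|I_4|&=\sum_{i\ge1}(1-\delta_i)=\mu(A)-(\deg A+1-g)\ge g+1,\\
|I_1|+|I_3|&=\sum_{i\le0}(1+\delta_i)=\mu(A)-(n-\deg A+1-g)\ge g+1 .
\end{align*}
The sum of all four cardinalities is $2\mu(A)-n-2+2g\ge 2g+3$.

By \eqref{e:shift}, the difference sets $I_2-I_1$ and $I_4-I_3$ consist of gaps. If $I_1\ne\emptyset$, then $|I_2|\le g$, and so $I_4\neq\emptyset$. In the same way, $I_4\ne\emptyset$ implies $I_1\ne\emptyset$. In either case all four sets are non-empty, since $I_1\subseteq I_3$ and $I_4\subseteq I_2$. Non-empty finite sets of integers satisfy $|I-I'|\ge|I|+|I'|-1$. Hence $|I_1|+|I_2|\le g+1$ and $|I_3|+|I_4|\le g+1$. This contradicts the lower bound $2g+3$.
\end{proof}

\begin{proposition}\label{p:plateau}
If $A_0$ is central, then $\mu(A_0)=\rho(H)$. Moreover, $\mu(A-P)\ge\mu(A)$ for every point $P$ and every $A$ with $\deg A\le\rho(H)-2$.
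\end{proposition}

\begin{proof}
Put $c=\mu(A_0)$. The interval $I=[n-c+2,\,c-2]$ contains $\deg A_0$, and it contains at least two integers. Every divisor $A$ with $\deg A\in I$ and $\mu(A)\ge c$ is central.

Suppose that $A$ and $B=A\pm P$ have degrees in $I$, and that $\mu(A)=c$. Lemma~\ref{l:gaps} at $A$ gives $\mu(B)\ge c$. So $B$ is central, and the lemma at $B$ gives $\mu(B)\le c$. Any two divisors with degrees in $I$ are joined by a chain of such steps. Hence $\mu(A)=c$ whenever $\deg A\in I$.

For any given $P$, every divisor has the form $A+iP$ with $\deg A=c-2$. Both assertions now follow from Lemma~\ref{l:gaps}.
\end{proof}

\begin{proposition}\label{p:generic}
Write $\rho=\rho(H)$.
\begin{enumerate}
\item[(i)] For general $A$ of degree $j$, we have $\mu(A)=\max(\rho,\ j+1-g,\ n-j+1-g)$.
\item[(ii)] Suppose $n\le2\rho-5$, and let $j=n-\rho+2-g$. Then the closed set
\[
\Theta=\{[A]\in\Pic^j:\mu(A)>\rho\}
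\]
is empty or has dimension at most $g-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\mu_j$ be the minimum of $\mu$ on $\Pic^j$. By Lemma~\ref{l:closed} it is the general value. Fix points $P\ne Q$, and apply \eqref{e:super} to $A+P$ and $A+Q$ with $A$ general of degree $j$. This gives $\mu_j+\mu_{j+2}\ge2\mu_{j+1}$. So $(\mu_j)$ is a convex sequence of integers. Its minimum is $\rho$, and its two tails, of slopes $-1$ and $1$, are given by \eqref{e:ends}. This forces the stated formula.

(ii) Every divisor of degree $\lfloor n/2\rfloor$ is central, so Proposition~\ref{p:plateau} applies. Also $j\le\rho-3$. Suppose that $\Theta$ has an irreducible component $T$ of dimension at least $g-1$. By Proposition~\ref{p:plateau}, we have $\mu>\rho$ on the irreducible closed set
\[
T'=\{[A-P]:[A]\in T,\ P\in C\}\subseteq\Pic^{j-1}.
\]
By (i), $\mu_{j-1}=\rho$, so $T'\ne\Pic^{j-1}$. Comparing dimensions, we see that $T'$ equals the translate $T-[P]$ for every $P$. Hence $T'$ is invariant under translation by all classes $[P-Q]$. These generate $\Pic^0$, so $T'=\Pic^{j-1}$, a contradiction.
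\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

We assume that $K$ is algebraically closed until Step 7. We apply Section~\ref{s:mu} with $W=UV$.

\subsection*{Step 1: the choice of $H$}
Let $H_0=D_U+D_V$, so that $\deg H_0\le2m-6$. Then $(U,V)$ is an $H_0$-pair of size $m$ at $D_U$. The degree hypothesis makes $D_U$ central, and Proposition~\ref{p:plateau} gives $\rho(H_0)\ge m$.

Let $H$ be any divisor with $\rho(H)\ge m$. For general $A$ of degree $g-1$,
\[
m\le\ell(A)+\ell(H-A)=\max(0,\deg H+2-2g).
\]
So $\deg H\ge m-2+2g$. From now on, fix $H$ of \emph{least degree} $n$ with $\rho(H)\ge m$. Then
\begin{equation}\label{e:n}
m-2+2g\le n\le 2m-6,\qquad\text{and in particular}\quad m\ge2g+4 .
\end{equation}
By minimality and \eqref{e:lip},
\begin{equation}\label{e:rho}
\rho(H)=m,\qquad \rho(H-P)=m-1\quad\text{for every point }P .
\end{equation}
The symbols $\mu$ and $\X$ now refer to this $H$. Put
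\[
j_0=n-m+3-g,\qquad j_1=n-j_0=m-3+g .
\]
By \eqref{e:n}, $g+1\le j_0\le m-3-g\le j_1$. By Proposition~\ref{p:generic}(i),
\begin{equation}\label{e:flat}
\mu(A)=m\quad\text{for general $A$ of degree $j$, whenever } j_0\le j\le j_1+1 .
\end{equation}

\subsection*{Step 2: for general $A$, the space $\X(A)$ has no base point}
Call $A$ \emph{free} if there is no point $P$ with $\X(A)\subseteq L(A-P)$. Equivalently, $\X(A)\ne0$ and $D_{\X(A)}=A$. We claim that a general $A$ of any degree $j\ge j_0$ is free.

First let $j=j_0$. Let $\mathcal B\subseteq C\times\Pic^{j_0}$ be the set of $(P,[A])$ for which there is an $H$-pair $(X,Y)$ at $A$ of size at least $m$ with $X\subseteq L(A-P)$. It is closed by Lemma~\ref{l:closed}. Such a pair is also an $(H-P)$-pair at $A-P$, so
\[
\mu_{H-P}(A-P)\ge m>\rho(H-P).
\]
By \eqref{e:n} and \eqref{e:rho},
\[
\deg(H-P)\le2\rho(H-P)-5,\qquad \deg(A-P)=\deg(H-P)-\rho(H-P)+2-g .
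\]
Thus Proposition~\ref{p:generic}(ii) applies to $H-P$. It shows that each fibre of $\mathcal B\to C$ is empty or has dimension at most $g-2$. So $\mathcal B$ is empty or has dimension at most $g-1$, and its image in $\Pic^{j_0}$ is a proper closed subset. Every $A$ whose class lies outside this image is free.

For larger $j$ we use induction. Fix $P\ne Q$. For general $A$ of degree $j$, both $A-P$ and $A-Q$ are free. By \eqref{e:mono}, $D_{\X(A)}\ge(A-P)\vee(A-Q)=A$. This proves the claim.

Now let $j_0\le j\le j_1$. On the open subset of $\Pic^j$ where $\mu=m$, we have $\dim\X(A)\le p$ if and only if there is a pair at $A$ of size $m$ with $\dim X\le p$. This is a closed condition by Lemma~\ref{l:closed}. So $\dim\X(A)$ is constant for general $A$. We may therefore fix an integer $a_j$ and a dense open set $\Omega_j\subseteq\Pic^j$ such that
\[
[A]\in\Omega_j\quad\Longrightarrow\quad \mu(A)=m,\quad A\text{ is free},\quad \dim\X(A)=a_j .
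\]

\subsection*{Step 3: there is $j$ with $j_0<j\le j_1$ and $a_j\le a_{j-1}+1$}
Suppose not. Then $a_{j_1}\ge a_{j_0}+2(j_1-j_0)$. By \eqref{e:dual} we have $a_{j_0}+a_{j_1}\le m$. Hence
\[
a_{j_0}\le \tfrac12m-j_1+j_0 .
\]
Take a general $A$ of degree $j_0$ and an optimal pair $(X,Y)$ at $A$ with $X=\X(A)$. Multiplication by $2$ on $\Pic^0$ is surjective, so $H-2A$ is general too. Thus
\[
\ell(H-2A)=\max(0,\ n-2j_0+1-g)=m-2-j_0 .
\]
It follows that $\dim X+\dim Y-1-\ell(H-2A)=j_0+1$. Since $A$ is free, Lemma~\ref{l:count} applies with $B=H-A$. It gives
\[
\dim W\ge j_0+\dim Y=j_0+m-a_{j_0}\ge\tfrac12m+j_1=\tfrac32m-3+g,
\]
contrary to the hypothesis.

\subsection*{Step 4: for this $j$, we have $\X(A)=L(A)$ for general $A$ of degree $j$}
Suppose that $[Z]\in\Omega_j$ and $[Z-P]\in\Omega_{j-1}$. As $Z$ is free, the space $\X(Z)\cap L(Z-P)$ has dimension $a_j-1\le a_{j-1}$. It contains $\X(Z-P)$, which has dimension $a_{j-1}$. Therefore
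\begin{equation}\label{e:exchange}
\X(Z)\cap L(Z-P)=\X(Z-P).
\end{equation}
We use this identity to move the zeros of a function one at a time.

Let $A$ be general of degree $j$. Then $[A]\in\Omega_j$, and $[A-P]\in\Omega_{j-1}$ for some point $P$, hence for all but finitely many $P$. Since $A$ is free and $K$ is infinite, there is $0\ne u\in\X(A)$ such that
\[
A+(u)=P_1+\dots+P_j
\]
contains none of the finitely many exceptional points. For $(Q_1,\dots,Q_j)\in C^j$ put
\[
Z_i=Q_1+\dots+Q_i+P_{i+1}+\dots+P_j\qquad(0\le i\le j).
\]
The conditions
\[
[Z_{i-1}]\in\Omega_j,\qquad [Z_{i-1}-P_i]\in\Omega_{j-1}\qquad(1\le i\le j)
\]
define an open subset $O\subseteq C^j$, and $(P_1,\dots,P_j)\in O$.

Let $(Q_1,\dots,Q_j)\in O$. We have $1\in u^{-1}\X(A)=\X(Z_0)$. Suppose $1\in\X(Z_{i-1})$. Since $0\le Z_{i-1}-P_i\le Z_i$, equations \eqref{e:exchange} and \eqref{e:mono} give
\[
1\in\X(Z_{i-1})\cap L(Z_{i-1}-P_i)=\X(Z_{i-1}-P_i)\subseteq\X(Z_i).
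\]
By induction, $1\in\X(Q_1+\dots+Q_j)$.

The quotient map from $C^j$ to the symmetric power $C^{(j)}$ is open. So $1\in\X(Z)$ for all $Z$ in a neighbourhood of $A+(u)$ in $C^{(j)}$. Hence, for all $f$ in a non-empty Zariski open subset of $L(A)\setminus\{0\}$, we have $1\in\X(A+(f))$, that is, $f\in\X(A)$. As $\X(A)$ is a linear subspace, it equals $L(A)$.

\subsection*{Step 5: the divisor $G$}
The conclusion of Step 4 passes from any degree $i\ge g$ to degree $i+1$. Indeed, fix $P\ne Q$. For general $A$ of degree $i+1$ the divisor $A-P-Q$ is non-special, and so
\[
L(A)=L(A-P)+L(A-Q)=\X(A-P)+\X(A-Q)\subseteq\X(A).
\]
Thus for general $A$ of degree $j_1+1=m-2+g$, the space $\X(A)=L(A)$ has dimension $m-1$. By \eqref{e:flat} there is an optimal pair $(L(A),Ky)$ with $y\ne0$. Hence
\begin{equation}\label{e:many}
L(A-(y))=yL(A)\subseteq W .
\end{equation}

Let $\mathcal R$ be the set of divisors $G'$ with $L(G')\subseteq W$ and $\ell(G')\ge m-1$. It is non-empty by \eqref{e:many}. Since $m\ge 2g+4$, each $G'\in\mathcal R$ is non-special and has degree at least $m-2+g\ge2g$. Thus $G'=D_{L(G')}\le H_0$. For $G',G''\in\mathcal R$ it follows that
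\[
\deg(G'\wedge G'')\ge2(m-2+g)-\deg H_0\ge2g+2 .
\]
So $L(G'\vee G'')=L(G')+L(G'')\subseteq W$, and $G'\vee G''\in\mathcal R$. Therefore $\mathcal R$ has a greatest element $G$, and $G\le H_0$. This gives (a).

By \eqref{e:many}, the divisor $G-A$ is equivalent to an effective divisor for general $A$ of degree $m-2+g$. This forces $\deg(G-A)\ge g$. Hence
\[
\deg G\ge m-2+2g,\qquad \ell(G)\ge m-1+g .
\]

\subsection*{Step 6: proof of (b)}
We have $E=H_0-G\ge0$, and
\begin{equation}\label{e:nonspecial}
\deg(D_U-E)=\deg G-\deg V\ge2g+1 .
\end{equation}
The same bound holds for $D_V-E$. Let $R=\prod_P\mathcal O_P/\mathfrak m_P^{v_P(E)}$, an algebra of dimension $\deg E$, and fix local parameters $t_P$. For $D\in\{D_U,D_V,H_0\}$, the divisor $D-E$ is non-special. So the map $f\mapsto(t_P^{v_P(D)}f)_P$ identifies $L(D)/L(D-E)$ with $R$. These identifications respect multiplication. Let $\overline U,\overline V,\overline W\subseteq R$ be the images of $U,V,W$.

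The minimal ideals of $R$ are the images of the spaces $L(G+P)$, for $P$ in the support of $E$. By the maximality of $G$, none of them lies in $\overline W$. As $K$ is infinite, some linear form $\lambda$ on $R$ vanishes on $\overline W$ and on no minimal ideal. The pairing $(a,b)\mapsto\lambda(ab)$ is then non-degenerate, and $\overline U$ is orthogonal to $\overline V$. Hence $\dim\overline U+\dim\overline V\le\deg E$.

Now $\dim\overline U=\dim U-\ell(D_U-E)+h_U$, and likewise for $V$. We obtain
\[
m+h_U+h_V\le\deg E+\ell(D_U-E)+\ell(D_V-E)=\deg G+2-2g=\ell(G)+1-g,
\]
which is (b).

\subsection*{Step 7: perfect fields}
Let $K$ be perfect. Extension of constants to $\overline K$ preserves the genus, dimensions and degrees. It also commutes with forming products, Riemann--Roch spaces and the divisors $D_U$; see \cite[\S3.6]{St}. Over $\overline K$ the set $\mathcal R$ is Galois stable, so its greatest element $G$ is Galois invariant. Hence $G$ comes from a divisor of $F$, and all the assertions descend. \qed

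\section{Proof of Theorem \ref{A}}

We use three known inequalities.

\begin{itemize}
\item \emph{Hopf's lemma.} Let $X,Y\ne0$ be finite-dimensional spaces over an algebraically closed field. If a bilinear map on $X\times Y$ has no zero divisors, then its image spans a space of dimension at least $\dim X+\dim Y-1$. (The projectivised kernel in $\mathbb P(X\otimes Y)$ misses the Segre variety.)
\item \emph{Ruzsa's inequality} \cite{R}. If $\mathsf A,\mathsf B\subseteq\mathbb R^d$ are finite and $\mathsf A+\mathsf B$ is not contained in a line, then $|\mathsf A+\mathsf B|\ge|\mathsf A|+|\mathsf B|+\min(|\mathsf A|,|\mathsf B|)-3$. (This is the planar case, applied after a generic projection.)
\item \emph{Kneser's theorem for fields} \cite{HLX,BSZ}. Let $F'/F''$ be a finite field extension, and let $X,Y\subseteq F'$ be non-zero $F''$-subspaces. Then $\dim XY\ge\dim X+\dim Y-\dim\Sigma$, where $\Sigma$ is the intermediate field $\{z\in F':zXY\subseteq XY\}$ and dimensions are taken over $F''$.
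\end{itemize}

Under the hypotheses of Theorem~\ref{A}, $F\otimes_K\overline K$ is a field. In Steps 1--3 we show that $F$ has transcendence degree one and that $\deg U,\deg V\le m-4$. For this we may assume that $K$ is algebraically closed. Hopf's lemma and the hypothesis give $\dim U,\dim V\ge3$.

\subsection*{Step 1: $K(U)=K(V)=F$}
Suppose that $F_0=K(U)\ne F$. Then $V_0=V\cap F_0$ is neither $0$ nor $V$. Apply Hopf's lemma to the multiplication maps $U\times V_0\to F_0$ and $U\times(V/V_0)\to F/F_0$. Adding the two bounds gives $\dim UV\ge m+\dim U-2$, a contradiction. The same argument applies to $V$.

\subsection*{Step 2: $F$ has transcendence degree one}
We use a valuation, as in \cite{BCZ}. Let $d\ge1$ be the transcendence degree, and choose a smooth closed point of $\Spec K[U]$. Since $1\in U$, this point has a regular system of parameters $z_1,\dots,z_d$ in $U$. Taking the lexicographically least exponent of a power series in the $z_i$ defines a valuation $v:F^\times\to\mathbb Z^d$ with residue field $K$. So every finite-dimensional subspace $T$ satisfies $|v(T\setminus\{0\})|=\dim T$.

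The set $v(U\setminus\{0\})$ contains $0$ and the standard basis of $\mathbb Z^d$. If $d\ge2$, Ruzsa's inequality for the value sets of $U$ and $V$ gives $\dim UV\ge m+\min(\dim U,\dim V)-3$, a contradiction.

\subsection*{Step 3: the degree bound}
By symmetry, assume $\deg U\ge\deg V$. Let $u_1=1,u_2,\dots,u_k$ be a basis of $U$, and let $t_2,\dots,t_k$ be indeterminates. Put
\[
K'=K(t_2,\dots,t_k),\qquad F'=F(t_2,\dots,t_k),\qquad x=t_2u_2+\dots+t_ku_k .
\]
Then $F'$ is the function field of $C$ over $K'$, and $x$ has pole divisor $D_U$. Since $K(U)=F$, some differential $du_i$ is non-zero. Hence $dx=\sum t_i\,du_i\ne0$ in $\Omega_{F'/K'}$, and $F'/K'(x)$ is separable.

We claim that $F'/K'(x)$ has no proper intermediate field. This is the classical double transitivity argument \cite[III.1]{ACGH}. Choose a dense open $C^\circ\subseteq C$ on which the functions in $U$ are regular and separate points. View $U$ as an affine space with coordinates $t_1,\dots,t_k$, and let
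\[
I=\{(P,u)\in C^\circ\times U:u(P)=0\}.
\]
On $I$ we have $t_1=-x$, and the projection $I\to U$ induces the extension $F'/K'(x)$. The complement of the diagonal in $I\times_UI$ is a vector bundle over the complement of the diagonal in $C^\circ\times C^\circ$, so it is irreducible. Passing to the generic fibre over $U$, we see that the absolute Galois group of $K'(x)$ is transitive on ordered pairs of distinct embeddings of $F'$. A doubly transitive action is primitive, which proves the claim.

Now apply \eqref{e:rXY} over $K'$ to the $K'$-spans of $U$ and $V$. Since $\ell(D_V-D_U)\le1$, we get
\[
r(U)+r(V)\ge m-2,\qquad r(UV)\le\dim UV-\dim V\le m-4 .
\]
By Kneser's theorem, the stabiliser of $K'(x)UV$ is larger than $K'(x)$. By the claim it is $F'$. Hence $K'(x)UV=F'$, and
\[
\deg V\le\deg U=[F':K'(x)]=r(UV)\le m-4 .
\]

\subsection*{Step 4: conclusion}
We have $\dim UV\le\frac32m-4$. So Theorem~\ref{B} applies over the original field $K$, and gives the required Riemann--Roch space.

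For the last assertion we again work over $\overline K$. We have $\ell(D_V-D_U)\le\max(0,\deg V-\deg U+1)$, and both degrees are at most $m-4$. Hence $m-1-\ell(D_V-D_U)>\deg U$. Lemma~\ref{l:count} then gives
\[
\deg U\le\dim UV-\dim V=\dim U+\gamma-1 .
\]
By \eqref{e:nonspecial}, $D_U$ is non-special, so $\ell(D_U)\le\dim U+\gamma-g$. The same argument applies to $V$. \qed

\section{Proof of Theorem \ref{C}}

Let $\omega$ be a canonical divisor.

(a) Choose divisors $A_i$ of degree $k_i/2+g-1\ge2g+1$, with $A_1=A_2$ if $k_1=k_2$. The divisor $A_1+A_2-\omega$ has degree $e=(k_1+k_2)/2\ge2g+4$. So it is equivalent to the pole divisor $N$ of some non-constant $x\in F$. Put
\[
U=L(A_1)+xL(A_1),\qquad V=L(A_2)+xL(A_2),\qquad M=L(A_1+A_2).
\]
We have $\deg A_i\le e-3$. Hence $L(A_i)\cap xL(A_i)=L(A_i-(x)_0)=0$, where $(x)_0$ is the zero divisor of $x$. It follows that $\dim U=k_1$, $\dim V=k_2$ and $m=2e$. Also $\deg U\le\deg A_1+e\le m-3$, and likewise $\deg V\le m-3$.

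We have $UV\subseteq M+xM+x^2M$ and $\dim M=e-1+g$. The map $M^{\oplus3}\to F$, $(a,b,c)\mapsto a+xb+x^2c$, vanishes on $(xy,\,xz-y,\,-z)$ for all $y,z$ in the $g$-dimensional space $L(A_1+A_2-N)$. Therefore
\begin{equation}\label{e:ex}
\dim UV\le3(e-1+g)-2g=\tfrac32m-3+g .
\end{equation}

By \eqref{e:r}, $r(UV)\le r(M)=\dim M-\ell(\omega)=e-1$. On the other hand, suppose $\ell(G)\ge e+g$. Then $G$ is non-special and $\deg G\ge e+2g-1$, so \eqref{e:r} gives $r(L(G))=\ell(G)-\ell(G-N)=e$. Hence $L(G)\not\subseteq UV$. So every Riemann--Roch space in $UV$ has dimension at most $e-1+g=\frac12m-1+g$. By Theorem~\ref{B}, equality must hold in \eqref{e:ex}.

(b) Take $U=V=L(\omega)$. The canonical series has no base point, so $m=2g$ and $\deg U=m-2$. We have $\dim UV\le\ell(2\omega)=3g-3$. This is less than both $\frac32m-3+g=4g-3$ and $m-1+g=3g-1$. \qed

\end{document}
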